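\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Fixed points and vanishing for higher rank monopoles]
{Short proofs of the fixed-point and vanishing theorems for higher rank monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

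\begin{abstract}
Zentner described the fixed points of the circle action on the moduli space of
$PU(N)$ monopoles in terms of $U(n)$ monopoles and $PU(N-n)$ instantons. He also
proved a vanishing theorem for $U(n)$ monopoles on K\"ahler surfaces. We give
short proofs of both results. The first uses the smallest parallel subbundle
containing the spinor, and needs neither unique continuation nor a pointwise
bound. The second follows from one inequality of linear algebra, which also gives
a vanishing theorem on every closed oriented four-manifold with $b_2^+>0$.
\end{abstract}

\maketitle

\section*{Introduction}

Kronheimer \cite{K} defined Donaldson invariants for bundles of any rank $N$, and
Mari\~no and Moore \cite{MM} predicted that, for manifolds of simple type, the
Seiberg-Witten invariants determine them. In rank two the comparison is made in
the moduli space of $PU(2)$ monopoles, following Pidstrigach and Tyurin
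\cite{PT}, Okonek and Teleman \cite{OT,T}, and Feehan and Leness \cite{FL}. This
space has a circle action whose fixed points are instantons and abelian monopoles.

Zentner \cite{Z}, combining his preprints \cite{Z1,Z2}, extended the set-up to a
bundle $E$ of rank $N$. His main theorem \cite[Theorem 2.20]{Z} says that the
fixed-point set consists of the instantons and finitely many loci $M^{[F]}$,
indexed by classes of proper subbundles $F\subset E$. Over a simply connected
manifold there is a surjection
\[
 M_{\s,F}\times M^{asd}_{F^\perp}\longrightarrow M^{[F]}
\]
from the product of a $U(n)$ monopole space, $n=\rk F$, and a $PU(N-n)$ instanton
space. It is a bijection between the subsets with zero-dimensional stabiliser. His
second result \cite[Theorem 4.4, Corollary 4.5]{Z} concerns K\"ahler surfaces and
bundles of rank $n\geq2$ with $c_1$ of type $(1,1)$: perturbing by a non-zero
holomorphic two-form leaves no $U(n)$ monopoles. For projective surfaces, Kool,
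Manschot and Thomas \cite{KMT} have recently built an algebraic counterpart of the
$PU(N)$ moduli space and described its fixed loci.

\medskip

We reprove Zentner's two results. His proof of the bijection first shows that the
bilinear map in the curvature equation has no zero-divisors. Together with
Aronszajn's unique continuation theorem, this makes the connection in $F$
irreducible. A Schur-type argument on the blocks of a gauge transformation then
shows that it preserves $F$. We replace these three steps by one observation.
Every configuration has a smallest parallel subbundle $V$ containing its spinor,
and a zero-dimensional stabiliser forces $F=V$. So $F$ is determined by the
configuration, and gauge transformations respect it automatically. This does not
use the monopole equations at all. The block form of the equations, the root of
the determinant and the use of Chern-Weil theory for finiteness are taken from
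\cite{Z}, but an integral estimate replaces the maximum principle and an explicit
formula replaces an appeal to obstruction theory. The bundle $V$ is a version of
the familiar subrepresentation generated by a set of vectors; reductions of
monopoles for general structure groups were studied by Teleman \cite{T}.

One word of the original statement has to be corrected. The subsets with
zero-dimensional stabiliser are called open and dense there. They are open, but
in general they are not dense in the moduli spaces. In Section \ref{sec:dense} we
give a counterexample and prove density in the configuration space. All the other
assertions are proved as stated.

For the vanishing theorem, Zentner adapts Witten's argument \cite{W}: he solves
the curvature equation for the spinor term, derives an energy identity, decouples
the equations, and then compares ranks. We keep Witten's integration by parts, but
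simply pair the curvature equation with one test form. This bounds the
perturbation directly, with no assumption on $c_1$. The same pairing works on any
four-manifold and shows that a large harmonic perturbation leaves no $U(n)$
monopoles for $n\geq 2$. We have not found this last statement in the literature.
It is analogous to the boundedness of the stability parameter for holomorphic
pairs of rank at least two \cite{BDW,Th,Mo}. Large harmonic perturbations of the
abelian equations were used by Taubes \cite{Ta} and LeBrun \cite{L}.

\medskip

Section 1 fixes the notation and collects the linear algebra. Section 2 proves the
fixed-point theorem, Theorem \ref{main}. Section 3 treats large perturbations and
Section 4 K\"ahler surfaces. Sections 2, 3 and 4 are independent of each other.

\section{Preliminaries, the monopole equations}

\subsection{Notation and standard facts}
Let $X$ be a closed, connected, oriented Riemannian four-manifold. Fix a $Spin^c$
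structure $\s$, with spinor bundles $S^\pm$ and Clifford multiplication $\gamma$,
and fix a $Spin^c$ connection. The map
$\gamma:\Lambda^2_+\otimes\C\to\mathfrak{sl}(S^+)$ is a constant multiple of an
isometry. All objects are smooth, bundles are Hermitian and connections unitary.
We write $(\,,)$ for the real part of the pointwise inner product, which is the
Hilbert-Schmidt product on endomorphisms, and $\langle\,,\rangle$, $\norm{\cdot}$
for the $L^2$ product and norm. A subbundle is \emph{proper} if it is neither zero
nor the whole bundle.

A connection $A$ in a bundle $E$ defines a Dirac operator
$D_A:\Gamma(S^+\otimes E)\to\Gamma(S^-\otimes E)$. Besides Hodge theory we use
three classical facts.

\begin{enumerate}
\item[(W)] The Weitzenb\"ock formula \cite{LM}. With $\gamma$ normalised as in
\cite{Z,Z2},
\[
 D_A^*D_A=\nabla_A^*\nabla_A+R+\tfrac12\gamma(F_A^+),
\]
where $R\in\Gamma(\End S^+)$ is independent of $E$ and $A$.
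\item[(CW)] The Chern-Weil formulae \cite{DK}. The form $\tr F_A$ represents
$-2\pi i\,c_1(E)$, and
\[
 \norm{F_A^-}^2-\norm{F_A^+}^2=8\pi^2\big(c_2(E)-\tfrac12c_1(E)^2\big)[X].
\]
We write $H_E$ for the harmonic part of $\tr F_A$. It depends only on $c_1(E)$.
\item[(C)] Hermitian bundles on $X$ with the same rank and the same integral
classes $c_1$, $c_2$ are isomorphic \cite{P}.
\end{enumerate}

\subsection{Algebraic preliminaries}
Let $U$ be a Hermitian vector space. For $m\in U\otimes\End(\C^n)$ let $\tr m\in U$
be the trace in the second factor, and put
\[
 m_0=m-\tfrac1n(\tr m)\,\id,\qquad
 \{m\}_\tau=\tau m+(1-\tau)m_0=m-\tfrac{1-\tau}{n}(\tr m)\,\id
\]
for $\tau\in[0,1]$. For $\Psi=(\alpha,\beta)\in\C^2\otimes\C^n$ let
\[
 \mu(\Psi)=\begin{pmatrix}
 \frac12(\alpha\alpha^*-\beta\beta^*)&\alpha\beta^*\\
 \beta\alpha^*&\frac12(\beta\beta^*-\alpha\alpha^*)\end{pmatrix}
\]
be the orthogonal projection of $\Psi\Psi^*$ to
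$\mathfrak{sl}(\C^2)\otimes\End(\C^n)$. The quadratic maps of \cite{Z} are
$\mu_{0,\tau}(\Psi)=\{\mu(\Psi)\}_\tau$.

\begin{lemma}\label{norms}
We have $\abs{\tr\mu(\Psi)}^2\leq\frac12\abs{\Psi}^4\leq\abs{\mu(\Psi)}^2$. If
$n\geq2$, then $\abs{\Psi}^2\leq2\abs{\mu_{0,0}(\Psi)}$.
\end{lemma}

\begin{proof}
Put $\delta=\abs{\alpha}^2\abs{\beta}^2-\abs{\alpha^*\beta}^2\geq0$. Summing over
the four entries gives $\abs{\mu}^2=\frac12\abs{\Psi}^4+\delta$ and
$\abs{\tr\mu}^2=\frac12\abs{\Psi}^4-2\delta$. For $n\geq 2$ it follows that
$\abs{\mu_{0,0}}^2=\abs{\mu}^2-\frac1n\abs{\tr\mu}^2\geq\frac14\abs{\Psi}^4$.
\end{proof}

The next lemma is needed only for the vanishing theorems. There $f$ will be the
curvature, $h$ the perturbation and $g$ the test form.

\begin{lemma}\label{test}
Suppose $\abs{\tr m}\leq\abs{m}$, and let $h\in U$ and $\tau\in[0,1]$. Put
$f=\{m\}_\tau+h\,\id$ and $g=\tau m+h\,\id$. Then
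\[
 (n-1)\abs{h}^2\leq\abs{g}^2\leq(f,g).
\]
\end{lemma}

\begin{proof}
We have $(f-g,g)=(1-\tau)(m_0,g)=\tau(1-\tau)\abs{m_0}^2\geq0$, and
\[
 \abs{g}^2=\tau^2\abs{m}^2+2\tau(\tr m,h)+n\abs{h}^2
 \geq\abs{\tau\tr m+h}^2+(n-1)\abs{h}^2. \qedhere
\]
\end{proof}

\subsection{$PU(N)$ monopoles, $U(n)$ monopoles and instantons}
A \emph{configuration} in $E$ is a pair $(\Psi,A)$, where
$\Psi\in\Gamma(S^+\otimes E)$ and $A$ is a connection in $E$. Let $\G_E$ be the
group of unitary automorphisms of $E$, and $\G^0_E$ the subgroup of those with
determinant one.

Let $\rk E=N\geq2$ and fix a connection $\theta$ in $\det E$. A \emph{$PU(N)$
monopole} is a configuration with $\det A=\theta$ and
\begin{equation}\label{pun}
 D_A\Psi=0,\qquad\gamma((F_A^+)_0)=\mu_{0,0}(\Psi).
\end{equation}
The moduli space $M_{\s,E,\theta}$ is the set of these modulo $\G^0_E$.

Let $\rk E=n\geq1$, $\tau\in[0,1]$ and $\eta\in\Omega^2_+(X;i\R)$. A \emph{$U(n)$
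monopole} is a configuration with
\begin{equation}\label{un}
 D_A\Psi=0,\qquad\gamma(F_A^+)=\mu_{0,\tau}(\Psi)+\gamma(\eta)\,\id.
\end{equation}
The moduli space $M_{\s,E}(\tau,\eta)$ is the set of these modulo $\G_E$.

A \emph{projective connection} $\hat A$ is a connection $A$ up to the addition of
scalar one-forms. It has exactly one lift inducing a given connection in $\det E$.
In particular $A$ and $\hat A$ have the same stabiliser in $\G_E^0$. The instanton
moduli space $M^{asd}_E$ consists of the projective connections with
$(F_A^+)_0=0$, modulo $\G^0_E$. It is the locus $\Psi=0$ in $M_{\s,E,\theta}$, and
it is a point if $E$ is a line bundle.

Stabilisers are closed subgroups of the unitary group of a fibre, so they are
zero-dimensional exactly when they are finite. A star on a moduli space denotes
the subset with finite stabiliser in the relevant gauge group. Moduli spaces carry
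the quotient of the $C^\infty$ topology.

Finally, suppose $\rk E\geq2$ and $D_A\Psi=0$. Then (W) and Lemma \ref{norms} give
\begin{equation}\label{weitz}
 \langle\gamma(F_A^+),\mu(\Psi)\rangle=\langle\gamma(F_A^+)\Psi,\Psi\rangle
 \leq-2\langle R\Psi,\Psi\rangle\leq K\norm{\mu_{0,0}(\Psi)},
\end{equation}
where $K=4\norm{R}$.

\section{The span of a configuration and the fixed-point set of the circle action}

The circle acts on $M_{\s,E,\theta}$ by $z\cdot[\Psi,A]=[z^{1/N}\Psi,A]$. The
choice of root does not matter, because the $N$-th roots of unity lie in $\G^0_E$.

\subsection{The span and stabilisers}
In this subsection $E$ has any rank and no equations are imposed.

\begin{definition}
A \emph{carrier} of $(\Psi,A)$ is an $A$-parallel subbundle $F\subseteq E$ with
$\Psi\in\Gamma(S^+\otimes F)$. The \emph{span} $V$ of $(\Psi,A)$ is its smallest
carrier.
\end{definition}

The span exists: the intersection of all carriers is invariant under parallel
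transport, so it is a subbundle and again a carrier. For $u\in\G_E$ the span of
$u(\Psi,A)$ is $uV$. If $F$ is a carrier, then $(\Psi,A|_F)$ also has span $V$.

\begin{lemma}\label{span}
Let $u\in\G_E$ and $z\in S^1$. Then $u(\Psi,A)=(z\Psi,A)$ if and only if
$u=z\,\id_V\oplus v$ for a parallel unitary automorphism $v$ of $V^\perp$.
\end{lemma}

\begin{proof}
If $u(\Psi,A)=(z\Psi,A)$, then $u$ is parallel and $\ker(u-z)$ is a carrier, so it
contains $V$. Being unitary, $u$ then preserves $V^\perp$. The converse is clear.
\end{proof}

\begin{corollary}\label{stab}
Let $(\Psi,A)$ be a configuration with span $V$.
\begin{enumerate}
\item[(a)] Its $\G^0_E$-orbit contains $(z\Psi,A)$ for all $z\in S^1$ if and only
if $V\neq E$.
\item[(b)] Its stabiliser in $\G_E$ is finite if and only if $V=E$.
\item[(c)] Its stabiliser in $\G^0_E$ is finite if and only if $V^\perp$ has no
proper parallel subbundle.
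\end{enumerate}
\end{corollary}

\begin{proof}
If $V=E$, the only choice in Lemma \ref{span} is $u=z\,\id$. Otherwise $v$ can be
any constant in $S^1$, and in particular we can arrange $\det u=1$. This gives (a)
and (b). For (c) take $z=1$. If $V^\perp$ has no proper parallel subbundle, then
$v$ is a constant scalar, since its eigenbundles are parallel, and $\det v=1$
leaves finitely many choices. If $V^\perp=W\oplus W'$ with $W,W'$ parallel and
non-zero, then $v=w^{\rk W'}\oplus w^{-\rk W}$, $w\in S^1$, gives infinitely many.
\end{proof}

\begin{prop}\label{rigid}
Let $F$ be a proper carrier of $(\Psi,A)$, and write $A=A_1\oplus A_2$ on
$F\oplus F^\perp$. Then $(\Psi,A)$ has finite stabiliser in $\G^0_E$ if and only
if $(\Psi,A_1)$ and $A_2$ have finite stabilisers in $\G_F$ and $\G^0_{F^\perp}$.
In that case $F$ is the span of $(\Psi,A)$.
\end{prop}

\begin{proof}
The bundle $F^\perp$ is a non-zero parallel subbundle of $V^\perp$. By (c), the
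first condition therefore says that $V=F$ and that $F^\perp$ has no proper
parallel subbundle. By (b) applied to $(\Psi,A_1)$ and (c) applied to $(0,A_2)$,
so does the second.
\end{proof}

\subsection{Monopoles with a given carrier}
Now let $\rk E=N\geq2$, and let $F\subset E$ be a proper subbundle of rank $n$.
Define $M^{[F]}\subseteq M_{\s,E,\theta}$ to be the set of classes having a
representative with carrier $F$. The next lemma shows that this set depends only
on the isomorphism class $[F]$.

\begin{lemma}\label{move}
If $F'\subset E$ is isomorphic to $F$, then $uF'=F$ for some $u\in\G^0_E$.
\end{lemma}

\begin{proof}
By the Whitney formula and (C) the complements are also isomorphic, so $uF'=F$ for
some $u\in\G_E$. To correct $\det u$ we need an element of $\G_F$ with prescribed
determinant $\phi:X\to S^1$. If $n=1$, take $\phi$ itself. If $n\geq2$, a generic
section of $F$ has a finite zero set $Z$ and spans a line bundle $L$ over
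$X\setminus Z$. Choose $t:X\to\R$ with $\phi=e^{it}$ near $Z$, and take
$e^{it/n}(\phi e^{-it}\,\id_L\oplus\id_{F\cap L^\perp})$. Near $Z$ this equals
$e^{it/n}\id_F$, so it extends over $Z$.
\end{proof}

\begin{prop}\label{finite}
Only finitely many classes $[F]$ have $M^{[F]}\neq\emptyset$.
\end{prop}

\begin{proof}
A $PU(N)$ monopole satisfies
$\gamma(F_A^+)=\mu_{0,0}(\Psi)+\frac1N\gamma(F_\theta^+)\,\id$. Insert this in
\eqref{weitz}. Since $\abs{\tr\mu}\leq\sqrt2\,\abs{\mu_{0,0}}$ by Lemma
\ref{norms}, we get
\[
 \norm{\mu_{0,0}(\Psi)}\leq K+\norm{\gamma(F_\theta^+)}.
\]
So $\norm{F_A^+}$ is bounded on $M_{\s,E,\theta}$, and by (CW) so is $\norm{F_A}$.
If $F$ is parallel and $A_1=A|_F$, then $\norm{F_{A_1}}\leq\norm{F_A}$. Hence
$H_F$ is bounded, which leaves finitely many values for $c_1(F)\in H^2(X;\Z)$.
Then (CW) for $A_1$ bounds $c_2(F)$, and (C) finishes the proof.
\end{proof}

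\begin{prop}\label{split}
Let $(\Psi,A_1\oplus A_2)$ have carrier $F$ and determinant $\theta$. It solves
\eqref{pun} if and only if $(F_{A_2}^+)_0=0$ and $(\Psi,A_1)$ solves \eqref{un} in
$F$ with $\tau=1-\frac nN$ and $\eta=\frac1NF_\theta^+$.
\end{prop}

\begin{proof}
The two Dirac equations agree. The section
$\gamma((F_A^+)_0)-\mu_{0,0}(\Psi)$ is block diagonal, with blocks
\[
 T_1=\gamma(F_{A_1}^+)-\mu(\Psi)-\lambda\,\id_F,\qquad
 T_2=\gamma(F_{A_2}^+)-\lambda\,\id_{F^\perp},
\]
where $\lambda=\frac1N(\gamma(F_\theta^+)-\tr\mu(\Psi))$. As $\tr T_1+\tr T_2=0$,
it vanishes if and only if $T_1=0$ and $(T_2)_0=0$. These are the stated
equations, since $\frac{1-\tau}{n}=\frac1N$.
\end{proof}

\subsection{The fixed-point theorem}

\begin{theorem}[Zentner]\label{main}
The fixed-point set of the circle action on $M_{\s,E,\theta}$ is
\[
 M^{asd}_E\ \cup\ \bigcup_{[F]}M^{[F]},
\]
where $[F]$ runs through finitely many isomorphism classes of proper subbundles of
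$E$. For every subbundle $F$ in the class $[F]$, each point of $M^{[F]}$ has a
representative $(\Psi,A)$ such that $F$ is $A$-parallel and
$\Psi\in\Gamma(S^+\otimes F)$.

If $X$ is simply connected and $n=\rk F$, direct sum defines a surjection
\[
 j:M_{\s,F}\big(1-\tfrac nN,\tfrac1NF_\theta^+\big)\times M^{asd}_{F^\perp}
 \longrightarrow M^{[F]}.
\]
It restricts to a bijection between the open subsets
\[
 M^*_{\s,F}\big(1-\tfrac nN,\tfrac1NF_\theta^+\big)\times M^{*\,asd}_{F^\perp}
 \stackrel{\cong}{\longrightarrow}M^{*\,[F]}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{stab}(a), $[\Psi,A]$ is fixed exactly when it has a carrier
other than $E$, that is, when $\Psi=0$ or there is a proper carrier. With Lemma
\ref{move} and Proposition \ref{finite} this proves the first paragraph.

Given a configuration $(\Psi,A_1)$ in $F$ and a projective connection $\hat A_2$
in $F^\perp$, let $A_2$ be the lift with $\det A_1\otimes\det A_2=\theta$. By
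Proposition \ref{split},
\[
 ((\Psi,A_1),\hat A_2)\longmapsto(\Psi,A_1\oplus A_2)
\]
is a bijection from pairs of a $U(n)$ monopole and an instanton to $PU(N)$
monopoles with carrier $F$. We compare the gauge groups. Let $u_1\in\G_F$ and
$u_2\in\G_{F^\perp}$. As $X$ is simply connected, there is $\rho:X\to S^1$ with
$\rho^{N-n}=\det u_1$. Then $u_1\oplus u_2\in\G^0_E$ if and only if
$\rho u_2\in\G^0_{F^\perp}$, and $u_2$ and $\rho u_2$ act in the same way on
projective connections. So two pairs are equivalent under
$\G_F\times\G^0_{F^\perp}$ if and only if their images are related by an element
of $\G^0_E$ that preserves $F$. In particular $j$ is well defined and surjective.

By Proposition \ref{rigid}, $j^{-1}(M^{*\,[F]})$ is the product of the starred
spaces. If $u\in\G^0_E$ relates two monopoles with carrier $F$ and finite
stabiliser, then both have span $F$, and therefore $uF=F$. Hence $j$ is injective
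on this product.

For openness, let $(\Psi_k,A_k)\to(\Psi,A)$ have infinite stabilisers, in either
kind of gauge group. Their Lie algebras contain $A_k$-parallel sections $\xi_k$
with $\abs{\xi_k}=1$ and $\xi_k\Psi_k=0$. A subsequence converges at one point. By
continuity of parallel transport it converges everywhere, to an $A$-parallel
$\xi\neq0$ with $\xi\Psi=0$. So the stabiliser of $(\Psi,A)$ contains
$\exp(\R\xi)$ and is infinite.
\end{proof}

\subsection{On density}\label{sec:dense}
The starred subsets need not be dense. Let $X$ be simply connected, with any
metric and any $\s$. Let $E$ be trivial of rank three, $F$ its first summand and
$\theta$ the product connection. The product connection with $\Psi=0$ gives a
point of $M^{[F]}$. By (CW) every instanton in $F^\perp$ is flat, hence trivial,
with stabiliser $SU(2)$. So $M^{*\,asd}_{F^\perp}$ is empty, and by Theorem
\ref{main} so is $M^{*\,[F]}$.

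Density does hold before the equations are imposed, that is, in the affine space
of configurations with carrier $F$ and determinant $\theta$. Fix $x\in X$ and
consider the condition that $\Psi(x)\neq0$ and that, for $i=1,2$, only scalars
commute with all values of $F_{A_i}$ at $x$. Under this condition neither $F$ nor
$F^\perp$ has a proper parallel subbundle, so $V=F$ and the stabiliser is finite.
Some configuration satisfies it, because the trace-free curvatures at $x$ can be
prescribed freely and $\mathfrak{su}(k)$ is generated by two elements. On a line
through that configuration the condition is the non-vanishing of a non-zero
polynomial, so it fails at only finitely many points.

\section{What to expect from large perturbations}

In \cite[Section 3]{Z} it is argued that for $n\geq2$ and $b_2^+(X)>0$ the $U(n)$
moduli space should be cobordant to the empty set. That argument deforms $\tau$ to
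$0$, and it assumes compactness and the absence of reducibles. Lemma \ref{test}
produces an empty moduli space for every $\tau$.

\begin{theorem}\label{large}
Let $\rk E=n\geq2$, and let $\eta\in\Omega^2_+(X;i\R)$ be harmonic with
\[
 \norm{\gamma(\eta)}>K+\norm{\gamma(H_E^+)}.
\]
Then $M_{\s,E}(\tau,\eta)$ is empty for all $\tau\in[0,1]$.
\end{theorem}

\begin{proof}
Let $(\Psi,A)$ solve \eqref{un}. By Lemma \ref{norms} we may apply Lemma
\ref{test} with $m=\mu(\Psi)$ and $h=\gamma(\eta)$, so that $f=\gamma(F_A^+)$. It
gives $\norm{h}\leq\norm{g}$. Since $\tau m_0=g_0$, inequality \eqref{weitz} gives
$\langle f,\tau m\rangle\leq K\norm{g}$. Since $\eta$ is harmonic,
$\langle f,h\,\id\rangle=\langle\gamma(H_E^+),h\rangle$. Therefore
\[
 \norm{g}^2\leq\langle f,g\rangle\leq\big(K+\norm{\gamma(H_E^+)}\big)\norm{g}.
\]
Hence $\norm{h}\leq K+\norm{\gamma(H_E^+)}$, contrary to the assumption.
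\end{proof}

\begin{remark}
Such forms $\eta$ exist whenever $b_2^+(X)>0$. The bound does not involve
$c_2(E)$, so the lower strata of the Uhlenbeck compactification are empty too. In
Theorem \ref{main}, however, the perturbation $\frac1NF_\theta^+$ cannot be chosen
freely, and we make no claim about the contribution of $M^{[F]}$ to a cobordism
formula.
\end{remark}

\section{Holomorphic perturbations on K\"ahler surfaces}

\subsection{The equations}
Let $X$ be a K\"ahler surface with its canonical $Spin^c$ structure $\mathfrak c$
and the $Spin^c$ connection induced by the Levi-Civita connection. Then
$S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, a spinor is a pair
$(\alpha,\beta)\in\Omega^0(E)\oplus\Omega^{0,2}(E)$, and
$D_A=\sqrt2(\dbar_A+\dbar_A^*)$ \cite{Hi}. The lower left entry of $\gamma(\xi)$,
for a self-dual form $\xi$, is $4\xi^{0,2}$. The curvature equation in \eqref{un}
is self-adjoint and trace-free on $S^+$, so it is equivalent to its first column.
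Thus \eqref{un} consists of
\begin{equation}\label{kaehler}
 \dbar_A\alpha+\dbar_A^*\beta=0,\qquad
 F_A^{0,2}=\tfrac14\{\beta\alpha^*\}_\tau+\eta^{0,2}\,\id,
\end{equation}
and of a diagonal equation, which prescribes the contraction of $F_A$ with the
K\"ahler form. The diagonal equation will not be used.

\subsection{Vanishing and decoupling}

\begin{theorem}\label{bound}
Let $\rk E=n\geq1$ and $\tau\in[0,1]$, and suppose that $\eta^{2,0}$ is
holomorphic. For a solution of \eqref{kaehler} put
$g=\frac\tau4\beta\alpha^*+\eta^{0,2}\,\id$. Then
\begin{equation}\label{estimate}
 (n-1)\norm{\eta^{0,2}}^2\leq\norm{g}^2
 \leq\langle H_E,\eta^{0,2}\rangle-\tfrac\tau4\norm{\dbar_A\alpha}^2.
\end{equation}
\end{theorem}

\begin{proof}
By the Cauchy-Schwarz inequality, Lemma \ref{test} applies with
$m=\frac14\beta\alpha^*$ and $h=\eta^{0,2}$, so that $f=F_A^{0,2}$. It remains to
compute $\langle f,g\rangle$. The Dirac equation gives
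\[
 \langle F_A^{0,2},\beta\alpha^*\rangle=\langle\dbar_A\dbar_A\alpha,\beta\rangle
 =\langle\dbar_A\alpha,\dbar_A^*\beta\rangle=-\norm{\dbar_A\alpha}^2.
\]
The form $\eta^{0,2}=-\overline{\eta^{2,0}}$ is closed and self-dual, hence
harmonic, so
$\langle F_A^{0,2},\eta^{0,2}\,\id\rangle=\langle\tr F_A,\eta^{0,2}\rangle
=\langle H_E,\eta^{0,2}\rangle$.
\end{proof}

We recover \cite[Corollary 4.5 and Theorem 4.4]{Z}, the latter with the sign of
$\eta^{0,2}$ that results from \eqref{un}.

\begin{corollary}[Zentner]
Suppose that $c_1(E)$ is of type $(1,1)$ and that $\eta^{2,0}$ is holomorphic.
\begin{enumerate}
\item[(a)] If $n\geq2$ and $\eta^{2,0}\neq0$, then $M_{\mathfrak c,E}(\tau,\eta)$
is empty for all $\tau\in[0,1]$.
\item[(b)] For $n\geq1$ and $\tau\in(0,1]$, the $U(n)$ monopole equations are
equivalent to the diagonal equation together with
\[
 \dbar_A\alpha=0,\quad\dbar_A^*\beta=0,\quad F_A^{0,2}=0,\quad
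 \tfrac14\{\beta\alpha^*\}_\tau+\eta^{0,2}\,\id=0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The form $H_E$ is of type $(1,1)$, so $\langle H_E,\eta^{0,2}\rangle=0$, and (a)
is immediate from \eqref{estimate}. If $\tau>0$, then \eqref{estimate} gives
$\dbar_A\alpha=0$ and $g=0$. Hence $m_0=g_0/\tau=0$ and
$F_A^{0,2}=g+(1-\tau)m_0=0$. The other two equations in (b) now follow from
\eqref{kaehler}. Conversely, the four equations imply \eqref{kaehler}.
\end{proof}

\begin{remark}
For $n\geq2$ and arbitrary $c_1(E)$, inequality \eqref{estimate} shows that the
moduli space is empty whenever $\eta^{2,0}\neq0$ is holomorphic and
$\langle H_E,\eta^{0,2}\rangle\leq0$. The last condition holds for at least one of
$\eta$ and $-\eta$.
\end{remark}

\end{document}
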